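\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
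\newcommand{\iso}{\cong}
\newcommand{\lto}{\longrightarrow}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cd}{\mathscr{D}}
\newcommand{\cn}{\mathscr{N}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Dq}{\D_{\mathbf{qc}}}
\newcommand{\Dqa}{\D^?_{\mathbf{qc}}}
\newcommand{\cdq}{\cd_{\mathbf{qc}}}
\newcommand{\Dp}{\mathbf{Perf}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\Hqe}{\mathbf{Hqe}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Enhancements without finiteness assumptions]{Enhancements of geometric categories\\ without finiteness assumptions}
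\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of perfect complexes and the derived categories with quasi-coherent cohomology have unique enhancements on every quasi-separated scheme whose constructible topology is paracompact. This covers all locally noetherian schemes and all quasi-separated schemes with a countable affine cover. We then show that the statement for arbitrary schemes is false. Uniqueness fails for each of these categories on a suitable quasi-compact scheme, and for perfect complexes it also fails on a separated scheme covered by $\aleph_1$ affine open subsets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Any scheme $X$ carries the triangulated category $\Dp(X)$ of perfect complexes and the categories $\Dqa(X)$, for $?=b,+,-,\emptyset$, of complexes of $\so_X$-modules with quasi-coherent cohomology. Each of them is, by construction, the homotopy category of a pretriangulated dg category. Many invariants and constructions depend on this enhancement, and so one wants to know whether the triangulated category determines it.

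Bondal, Larsen and Lunts \cite{BLL} predicted a positive answer for the schemes of projective geometry. Lunts and Orlov \cite{LO} confirmed this for quasi-projective schemes, and their hypotheses were weakened by Canonaco and Stellari \cite{CS} and by Antieau \cite{An}. Then Canonaco, Neeman and Stellari \cite[Theorem B]{CNS} proved that all five categories have a unique dg enhancement whenever $X$ is quasi-compact and quasi-separated. Recently the same authors \cite{CNS2} obtained the analogous result for stable $\infty$-enhancements and for further subcategories, under the same assumptions on $X$.

In this paper we ask what happens without these assumptions. They have a topological reading: the constructible (or patch) topology of a quasi-separated scheme is Hausdorff, and it is compact exactly when the scheme is quasi-compact. Our first result replaces compactness by paracompactness.

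\begin{thmInt}\label{thm:A}
Let $X$ be a quasi-separated scheme whose constructible topology is paracompact. Then $\Dp(X)$ and $\Dqa(X)$, for $?=b,+,-,\emptyset$, have a unique dg enhancement and a unique stable $\infty$-enhancement.
\end{thmInt}

By Example \ref{ex:para}, the theorem applies to
\begin{itemize}
\item every locally noetherian scheme, in particular every scheme locally of finite type over a field;
\item every quasi-separated scheme with a countable affine open cover;
\item every quasi-separated scheme with a locally finite affine open cover.
\end{itemize}

For derived categories of abelian categories, uniqueness holds with no hypothesis at all \cite[Theorem A]{CNS}. One would therefore hope that Theorem \ref{thm:A} is true for every scheme. Our second result disproves this for each of the five categories.

\begin{thmInt}\label{thm:B}
Let $k$ be a field.
\begin{enumerate}
\item If $k$ is countable, there is a $k$-scheme $X$, the union of three affine open subsets, such that none of the categories $\Dqa(X)$, for $?=b,+,-,\emptyset$, has a unique enhancement.
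\item There is a separated $k$-scheme $X$, the union of $\aleph_1$ affine open subsets, such that $\Dp(X)$ does not have a unique enhancement. There is also a quasi-compact $k$-scheme with this property.
\end{enumerate}
In each case there is a $k$-linear dg enhancement which is not equivalent to the standard one, even as an $\infty$-category.
\end{thmInt}

Thus neither hypothesis can be deleted from Theorem \ref{thm:A}, and for perfect complexes the countability in the second item above is optimal. Moreover, \cite[Question 5.10]{CNS} asks whether complexes with cohomology in a Serre subcategory always form a category with a unique enhancement; the term is used there so as to include $\Qcoh(X)\subseteq\mathrm{Mod}(\so_X)$. Part (1) gives a negative answer for precisely this kind of inclusion.

One case remains undecided. We do not know whether $\Dqa(X)$ has a unique enhancement for every quasi-separated $X$ (Question \ref{qn:open}).

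\subsection*{The strategy of the proofs}

For Theorem \ref{thm:A}, we use paracompactness to filter $X$ like a CW complex: there are countably many steps, and each of them attaches a family of affine open subsets which do not interact. This first yields Thomason's localization theorem for $X$. Given any enhancement, we then sheafify the morphisms out of $\so_X$ in its localizations, and obtain a functor to the standard enhancement which is an equivalence over each affine open subset. The main point is that an arbitrary enhancement satisfies descent for the infinite covers occurring in the filtration. We prove this by expressing descent through groups which depend only on the triangulated categories.

For Theorem \ref{thm:B}, we describe the standard enhancement by means of a bimodule, and twist the bimodule by the product of the four derivations of $k(t_1,\dots,t_4)$. The triangulated category sees only a short truncation of the bimodule, which the twist does not change. On the other hand, after the twist the scalars $t_i$ no longer act coherently. Such a twist requires an endomorphism of the bimodule of degree $-3$ which factors through a field, and the geometric work consists in finding schemes for which one exists.

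\subsection*{Related work}

Reconstructing an enhancement from its localizations to open subsets is the strategy of \cite{CNS} for finite covers. Comparing enhancements through a truncated endomorphism algebra goes back to \cite{LO}. For locally noetherian schemes, the cases $?=b,+$ of Theorem \ref{thm:A} also follow from \cite{An,CNS} and \cite[Corollary II.7.19]{Ha}.

Non-unique enhancements appear in \cite{Sc,DS}. The idea of producing them from Hochschild classes of a transcendental field extension is due to Rizzardo and Van den Bergh \cite{RV}. The closest precedent for Section \ref{sec:twist} is the work of Rizzardo, Symons and Van den Bergh \cite{RSV}, who in particular glue two copies of a field along a twisted bimodule. Their examples are categories of modules over $A_\infty$ categories whose cohomology has finite global dimension, and the examples are in characteristic zero. Our criterion needs neither assumption. We are not aware of an earlier example in which the category is $\Dp(X)$ or $\Dqa(X)$ for a scheme $X$.

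\subsection*{Structure of the paper}

Section \ref{sec:schemes} contains the filtration and the localization theorem, and Theorem \ref{thm:A} is proved in Section \ref{sec:unique}. In Section \ref{sec:twist} we give a criterion for non-uniqueness. It is applied in Sections \ref{sec:Dq} and \ref{sec:Perf} to the two parts of Theorem \ref{thm:B}.

\subsection*{Notation and conventions}

In the first two sections, schemes, dg categories and dg enhancements are over a commutative ring $\kk$; for stable $\infty$-enhancements we take $\kk=\ZZ$. A \emph{dg enhancement} of a triangulated category $\T$ is a pretriangulated dg category $\cc$ with an exact equivalence $\fE\colon H^0(\cc)\to\T$. It is \emph{unique} if all such $\cc$ are isomorphic in $\Hqe$, the localization of dg categories at quasi-equivalences. Stable $\infty$-enhancements are defined similarly, and we write $H^0$ for the homotopy category in that case too. A pretriangulated dg category is viewed as a stable $\infty$-category through its dg nerve, and $\map$ denotes mapping spectra. We enlarge the universe when needed (see \cite[Section 3.5]{CNS}).

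The symbol $\T(X)$ stands for a fixed one of the five categories $\Dp(X)$, $\Dqa(X)$. Perfect complexes are defined by the usual local condition. The standard enhancement $\ct(X)$ consists of the h-injective complexes of $\so_X$-modules which belong to $\T(X)$; it is linear over $\Gamma(X,\so_X)$. An open subset is \emph{retrocompact} if its inclusion is a quasi-compact morphism.

\section{The schemes and their triangulated categories}\label{sec:schemes}

In this section we put the hypothesis of Theorem \ref{thm:A} in a form suited to induction. We then deduce that restriction to a retrocompact open subset is a Verdier quotient, up to direct summands.

\subsection{Paracompactness}

Let $X$ be a quasi-separated scheme. A \emph{block} is a subset $U\setminus V$, with $U,V\subseteq X$ quasi-compact and open. The constructible topology is Hausdorff, and the blocks form a basis of compact open subsets for it (see \cite{Ho}). Hence, given a partition of $X$ into blocks:
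\begin{itemize}
\item a quasi-compact open subset meets only finitely many members;
\item an open subset which is a union of members is retrocompact.
\end{itemize}
Here and below, `open' refers to the Zariski topology.

\begin{definition}
A scheme is \emph{patch-paracompact} if it is quasi-separated and admits a partition into blocks.
\end{definition}

This is the hypothesis of Theorem \ref{thm:A}. Indeed, a locally compact Hausdorff space is paracompact if and only if it is a topological sum of $\sigma$-compact spaces \cite[I, \S9.10, Th\'eor\`eme 5]{Bo}, and a countable union of blocks is a disjoint union of blocks. Clearly a retrocompact open subset of a patch-paracompact scheme is patch-paracompact.

\begin{ex}\label{ex:para}
Suppose that a quasi-separated scheme has a well-ordered affine open cover $\{V_\alpha\}$ with all the $V_\alpha\cap\bigcup_{\beta<\alpha}V_\beta$ quasi-compact. Then the sets $V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta$ form a partition into blocks. This applies to a cover indexed by $\NN$, to a locally finite cover, and to any affine cover of a locally noetherian scheme.
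\end{ex}

We will use two kinds of open covers.

\begin{definition}
Let $W$ be a quasi-separated scheme.
\begin{enumerate}
\item An \emph{attachment} consists of a retrocompact open subset $W'\subseteq W$ and a family of affine open subsets $U_p\subseteq W$ such that $W\setminus W'$ is the disjoint union of the sets $U_p\setminus W'$. We put $U'_p:=U_p\cap W'$.
\item A \emph{tower} is a sequence $W_0\subseteq W_1\subseteq\cdots$ of retrocompact open subsets with union $W$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:skeleta}
Let $X$ be patch-paracompact and let $W\subseteq X$ be a retrocompact open subset. Then $X$ has a tower with $W_0=W$ in which every inclusion $W_{n-1}\subseteq W_n$ is part of an attachment.
\end{lem}

\begin{proof}
Let $\{S_\lambda\}$ be a partition into blocks. For each $\lambda$ choose quasi-compact open subsets $O_1\subseteq O_2\subseteq\cdots$ such that $S_\lambda\subseteq O_1$ and $O_{m+1}$ contains the finitely many members meeting $O_m$. Their union is a union of members, and it is covered by a sequence of affine open subsets $V_{\lambda,m}$ contained in it. Well-order the $\lambda$, and order the pairs $\alpha=(\lambda,m)$ lexicographically. Then $\bigcup_{\beta<\alpha}V_\beta$ is the union of a quasi-compact open subset and of an open union of members, so it is retrocompact. Thus the sets $Z_\alpha:=V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta$ form a new partition into blocks.

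Since $V_\alpha$ meets finitely many $Z_\beta$, we can recursively define positive integers
\[
h(\alpha):=1+\max\{h(\beta)\,:\,\beta<\alpha,\ Z_\beta\cap V_\alpha\ne\emptyset\},
\]
where $\max\emptyset=0$. Then $X^n:=\bigcup_{h(\alpha)\le n}V_\alpha$ is equal to $\bigcup_{h(\alpha)\le n}Z_\alpha$, so it is a retrocompact open subset. If $h(\alpha)=n$, then $V_\alpha\setminus X^{n-1}=Z_\alpha$. We take $W_n:=W\cup X^n$, with the family $\{V_\alpha\}_{h(\alpha)=n}$.
\end{proof}

\begin{remark}\label{rmk:glue}
The $\infty$-categories $\cdq(W)$ enhancing $\Dq(W)$ form a Zariski sheaf. For an attachment we have $U_p\cap U_q\subseteq W'$ if $p\neq q$, so $W$ is the pushout, in Zariski sheaves, of $W'\leftarrow\coprod U'_p\hookrightarrow\coprod U_p$. Hence, for an attachment and for a tower respectively,
\[
\cdq(W)\simeq\cdq(W')\times_{\prod_p\cdq(U'_p)}\prod_p\cdq(U_p),\qquad\cdq(W)\simeq\lim_n\cdq(W_n).
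\]
Both diagrams are indexed by free categories, so gluing data need only be given in the homotopy categories. Explicitly, objects on $W'$ and on the $U_p$ with isomorphisms over the $U'_p$ glue to an object of $\Dq(W)$. So do objects $A_n$ on the $W_n$ with isomorphisms $A_{n+1}|_{W_n}\iso A_n$. In both cases, a compatible family of morphisms between the restrictions of two objects of $\Dq(W)$ comes from a morphism over $W$, which need not be unique.
\end{remark}

\subsection{Localization}

We say that an exact functor $\Phi\colon\T\to\T'$ is a \emph{localization up to summands} if $\T/\ker\Phi\to\T'$ is fully faithful and every object of $\T'$ is a direct summand of an object in the image.

Faithfulness is automatic here, because a full exact functor $\Psi$ with trivial kernel is faithful. Indeed, let $A\xrightarrow{f}B\xrightarrow{g}C$ be a distinguished triangle with $\Psi(f)=0$. By fullness $\Psi(hg)=\id$ for some $h$. Then $hg$ is invertible, and so $f=0$.

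\begin{prop}\label{prop:loc}
Let $X$ be patch-paracompact and let $j\colon W\to X$ be the inclusion of a retrocompact open subset. Then $j^*\colon\T(X)\to\T(W)$ is a localization up to summands.
\end{prop}

\begin{proof}
Let first $\T=\Dqa$. As $j$ is quasi-compact and separated, $\mathrm{R}j_*$ preserves quasi-coherence of cohomology \cite[Tag 08D5]{St}. For $B\in\T(W)$ put $r(B):=\mathrm{R}j_*B$ if $?=+,\emptyset$, and $r(B):=\tau^{\le n}\mathrm{R}j_*B$ with $n\gg0$ if $?=b,-$. This is an object of $\T(X)$ extending $B$. For $A,B\in\T(X)$, every morphism $j^*A\to j^*B$ is induced by a diagram $A\to r(j^*B)\leftarrow B$. This settles the first case.

Now let $\T=\Dp$. For an open inclusion $O'\subseteq O$ consider the following property.
\begin{itemize}
\item[$(*)$] Let $A_0,B\in\Dp(O)$ and let $f'\colon A'\to B|_{O'}$ be a morphism of $\Dp(O')$ with $[A']=[A_0|_{O'}]$ in $K_0(\Dp(O'))$. Then there are $f\colon A\to B$ in $\Dp(O)$ and an isomorphism $A|_{O'}\iso A'$ identifying $f|_{O'}$ with $f'$.
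\end{itemize}
If $(*)$ holds, then restriction to $O'$ is a localization up to summands. Indeed, the case $A_0=B=0$ shows that $P\oplus P[1]$ extends, for every $P\in\Dp(O')$. Fullness follows by applying $(*)$ to the graph $A_0|_{O'}\to(A_0\oplus B)|_{O'}$ of a morphism.

Conversely, suppose that restriction is a localization up to summands, with essential image $\mathbf S$. We claim that $(*)$ holds, and that one can arrange $[A]=[A_0]$. By \cite[Theorem 2.1 and Corollary 2.3]{Th}, the map $K_0(\mathbf S)\to K_0(\Dp(O'))$ is injective, and an object lies in $\mathbf S$ if and only if its class is in the image. So $A'\in\mathbf S$, and a roof representing $f'$ provides $f\colon A\to B$. The element $[A_0]-[A]$ vanishes in $K_0(\mathbf S)$. Since $K_0$ is right exact on Verdier quotients, this element is the class of a perfect complex $N$ with $N|_{O'}=0$. Replacing $A$ by $A\oplus N$ proves the claim.

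If $O$ is affine and $O'$ is quasi-compact, restriction is a localization up to summands by \cite[5.2.2--5.2.4]{TT}. Hence $(*)$ holds for every attachment: we solve the problem on each $U_p$ and glue by Remark \ref{rmk:glue}. Finally, take the tower of Lemma \ref{lem:skeleta}. By the claim we can extend $f'$ successively to $f_n\colon A_n\to B|_{W_n}$ with $[A_n]=[A_0|_{W_n}]$, for all $n\geq1$. Gluing along the tower gives $(*)$ for $W\subseteq X$.
\end{proof}

\section{Uniqueness of enhancements}\label{sec:unique}

This section contains the proof of Theorem \ref{thm:A}. We fix a patch-paracompact scheme $X$ and a dg or stable $\infty$-enhancement $(\cc,\fE)$ of $\T(X)$. For an open subset $W$, let $\cn_W\subseteq\cc$ be the full subcategory of the objects $A$ with $\fE(A)|_W=0$.

\subsection{The comparison functor}

We begin by mapping $\cc$ to the standard enhancement.

\begin{prop}\label{prop:F}
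There are a morphism $\fF\colon\cc\to\ct(X)$ in $\Hqe$ (respectively, an exact functor of $\infty$-categories) and isomorphisms of $\so_X$-modules
\begin{equation}\label{eq:H0}
\sH^0(\fF(A))\iso\sH^0(\fE(A)),
\end{equation}
natural in $A\in H^0(\cc)$.
\end{prop}

\begin{proof}
Consider first the dg case. We may assume that $\cc$ is h-flat, so that the Drinfeld quotients $\cc/\cn_W$ compute the Verdier quotients \cite[Lemma B.5 and Theorem 3.4]{Dr}. They form a strict presheaf of dg categories on $X$, all with the same objects. Choose $O\in\cc$ with $\fE(O)\iso\so_X$. Let $\mathcal E$ be the sheaf of dg algebras associated to $W\mapsto(\cc/\cn_W)(O,O)$, and let $\mathcal F(A)$ be the sheaf of right dg $\mathcal E$-modules associated to $W\mapsto(\cc/\cn_W)(O,A)$. Then $A\mapsto\mathcal F(A)$ is a dg functor.

The equivalence $\fE$ induces maps
\[
H^i\big((\cc/\cn_W)(O,A)\big)\lto H^i(W,\fE(A)),
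\]
compatible with restrictions and compositions. By Proposition \ref{prop:loc} they are bijective for $W$ affine. Thus the cohomology of $\mathcal E$ is $\so_X$, placed in degree $0$, and $\sH^0(\mathcal F(A))\iso\sH^0(\fE(A))$ naturally as $\so_X$-modules. So we have quasi-isomorphisms of sheaves of dg algebras
\[
\mathcal E\longleftarrow\tau^{\le0}\mathcal E\lto\so_X.
\]
Restriction of scalars along such a quasi-isomorphism is an equivalence of derived categories \cite[Differential Graded Sheaves]{St}, and it does not change cohomology sheaves. We obtain a morphism $\fF$ in $\Hqe$ from $\cc$ to the dg derived category of $\so_X$-modules, satisfying \eqref{eq:H0}.

For a stable $\infty$-enhancement we use the mapping spectra of the Verdier quotients $\cc/\cn_W$ and take associated hypersheaves. By the same computation, the hypersheaf of ring spectra $\mathcal E$ is discrete and equal to $\so_X$. Its modules in hypersheaves of spectra form the derived $\infty$-category of $\so_X$-modules \cite[Theorem 2.1.2.2]{Lu}, and we get $\fF$ as before.

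It remains to see that $\fF(A)\in\T(X)$. For $\Dqa$ this follows from \eqref{eq:H0}. For $\Dp$, let $U$ be affine. The functor $A\mapsto\fF(A)|_U$ factors through $H^0(\cc/\cn_U)$ and sends $O$ to $\so_U$. The idempotent completion of $H^0(\cc/\cn_U)$ is $\Dp(U)$, in which $O$ is a classical generator. Hence $\fF(A)|_U$ is perfect.
\end{proof}

For a retrocompact open subset $W$, let $\cc_W$ be the idempotent completion of the stable $\infty$-category $\cc/\cn_W$. As $\T(W)$ is idempotent complete, Proposition \ref{prop:loc} shows that $\fE$ induces equivalences $\fE_W\colon H^0(\cc_W)\to\T(W)$. By \eqref{eq:H0}, $\fF$ induces exact functors $\fF_W\colon\cc_W\to\ct(W)$, and \eqref{eq:H0} extends to $\sH^0\circ\fF_W\iso\sH^0\circ\fE_W$. All of these are defined by universal properties, so they are coherently compatible with restrictions. We have to show that $\fF=\fF_X$ is an equivalence.

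\subsection{The affine case}

The next lemma, applied to $H^0(\fF_U)\circ\fE_U^{-1}$, shows that $\fF_U$ is an equivalence when $U$ is affine.

\begin{lem}\label{lem:affine}
Let $R$ be a commutative ring, and let $\Phi$ be an exact endofunctor of $\Dp(R)$ or of $\D^?(R)$. If $H^0\circ\Phi\iso H^0$ as functors to $R$-modules, then $\Phi$ is an equivalence.
\end{lem}

\begin{proof}
The functor $\Phi$ preserves all cohomology modules. If $P$ is a projective module, then $\Hom(P,B)=\Hom_R(P,H^0(B))$ and $\Phi(P)\iso P$, so $\Phi$ is bijective on $\Hom(P,B)$ for every $B$. This is enough for $\Dp(R)$.

For $\D^?(R)$, call a coproduct in $\D(R)$ \emph{allowed} if it lies in $\D^?(R)$. Looking at cohomology, we see that $\Phi$ preserves allowed coproducts. Fix $B$, and let $\mathbf S$ be the class of the objects $A$ such that $\Phi$ is bijective on $\Hom(A,B[i])$ for all $i$. It is triangulated, closed under allowed coproducts, and contains the bounded complexes of projectives.

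If $?=-,\emptyset$, then $\mathbf S$ contains every bounded above complex, since this is the homotopy colimit of the stupid truncations of a projective resolution. If $?=b,+$, then $\mathbf S$ contains every bounded complex $A$. Indeed, there are triangles $P\to A\to A'$ with $P$ a bounded complex of projectives and $A'$ in arbitrarily negative degrees, while $B$ and $\Phi(B)$ are bounded below. For $?=+,\emptyset$ we then write any object $A$ as the homotopy colimit of the $\tau^{\le n}A$. So $\Phi$ is fully faithful.

The essential image is triangulated, contains all modules and is closed under allowed coproducts. The same homotopy colimits show that it is all of $\D^?(R)$.
\end{proof}

\subsection{Descent for an arbitrary enhancement}

For an exact functor $\fQ\colon\cd\to\cd'$ of stable $\infty$-categories and $A,B\in\cd$, set
\[
\Rel_\fQ(A,B):=\pi_0\fib\big(\map_\cd(A,B)\to\map_{\cd'}(\fQ A,\fQ B)\big).
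\]
This is a cohomological functor of $B$, equal to $\Hom(A,B)$ when $\fQ B=0$.

\begin{lem}\label{lem:rel}
If $H^0(\fQ)$ is a localization up to summands, then the natural map
\[
\colim_{N\to B}\Hom_{H^0(\cd)}(A,N)\lto\Rel_\fQ(A,B)
\]
is bijective. The colimit is over the filtered category of the morphisms $N\to B$ of $H^0(\cd)$ with $\fQ N=0$.
\end{lem}

\begin{proof}
Let $x\in\Rel_\fQ(A,B)$. Its image in $\Hom(A,B)$ is killed by $\fQ$, so it factors through an object of the kernel. Thus, modulo the image of the colimit, $x$ is the boundary of some $y\in\Hom(\fQ A,\fQ B[-1])$. By the calculus of fractions, there is a triangle $N\to B\to B'$ with $\fQ N=0$ such that the image of $y$ in $\Hom(\fQ A,\fQ B'[-1])$ lifts to $\Hom(A,B'[-1])$. Then $x$ vanishes in $\Rel_\fQ(A,B')$, so it comes from $\Hom(A,N)$. This proves surjectivity.

Let $x\in\Hom(A,N)$ vanish in $\Rel_\fQ(A,B)$, and form a triangle $B''\to N\to B$. Then $x$ comes from $\Rel_\fQ(A,B'')$. By surjectivity it comes from $\Hom(A,N')$, for some $N'\to B''$ with $\fQ N'=0$. The composite $N'\to B$ is zero, and so $x$ vanishes in the colimit.
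\end{proof}

\begin{prop}\label{prop:descent}
Let $W\subseteq X$ be a retrocompact open subset and let $A,B\in\cc_W$. For $O\subseteq W$ retrocompact and open, write $m(O):=\map_{\cc_O}(A,B)$. Then, for an attachment and for a tower of $W$ respectively,
\[
m(W)\simeq m(W')\times_{\prod_pm(U'_p)}\prod_pm(U_p),\qquad m(W)\simeq\lim_nm(W_n).
\]
\end{prop}

\begin{proof}
Write $\Rel^i_{O,O'}$ for $\Rel_\fQ(A,B[i])$, where $\fQ\colon\cc_O\to\cc_{O'}$ is the restriction. The first assertion says that $\Rel^i_{W,W'}\to\prod_p\Rel^i_{U_p,U'_p}$ is bijective for all $i$. By the Milnor sequence, the second says that $\lim_n$ and $\lim^1_n$ of the groups $\Rel^i_{W,W_n}$ vanish for all $i$.

By Proposition \ref{prop:loc}, Lemma \ref{lem:rel} applies to all these restrictions. The bijection in that lemma is natural for commutative squares of functors. Hence the groups $\Rel^i_{O,O'}$ and the maps between them depend only on the triangulated categories $\T(O)$, their restriction functors, and the objects $\fE_W(A)$ and $\fE_W(B)$. We may therefore replace $\cc$ by the standard enhancement, for which both assertions hold by Remark \ref{rmk:glue}.
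\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Call a retrocompact open subset $W\subseteq X$ \emph{good} if $\fF_W$ is an equivalence. We claim that $W$ is good in each of the following situations:
\begin{enumerate}
\item[(a)] $W$ has an attachment with $W'$, all $U_p$ and all $U'_p$ good;
\item[(b)] $W$ has a tower with all $W_n$ good.
\end{enumerate}
Full faithfulness of $\fF_W$ follows from Proposition \ref{prop:descent} and Remark \ref{rmk:glue}. Let $G\in\T(W)$. For each member $O$ of the cover choose $A_O\in\cc_O$ and an isomorphism $\fF_O(A_O)\iso G|_O$. As the overlaps $U'_p$, respectively $W_n$, are good, these choices determine gluing isomorphisms between the $A_O$ in the homotopy categories. By Remark \ref{rmk:glue} the complexes $\fE_O(A_O)$ glue to an object of $\Dq(W)$. It has locally the same cohomology sheaves as $G$, and it is perfect if $\T=\Dp$. So it is of the form $\fE_W(A)$. The isomorphisms $\fF_W(A)|_O\iso G|_O$ are compatible by construction, and they glue to an isomorphism $\fF_W(A)\iso G$. This proves the claim.

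Affine open subsets are good by Lemma \ref{lem:affine}. By (a) and induction on the size of an affine cover, separated quasi-compact open subsets are good. The same induction then treats all quasi-compact open subsets, because an open subset of an affine scheme is separated. Finally, apply Lemma \ref{lem:skeleta} to $W=\emptyset$. All the $W_n$ are good by (a), and $X$ is good by (b). Thus every enhancement is equivalent to $\ct(X)$.\qed

\begin{qn}\label{qn:open}
Does $\Dqa(X)$ have a unique enhancement for every quasi-separated scheme $X$?
\end{qn}

For $\Dqa$ the proof of Proposition \ref{prop:loc} does not use paracompactness. So the functor $\fF$ exists in this generality, and it is an equivalence over every quasi-compact open subset. What we lack is descent for arbitrary covers.

\section{Twisting an enhancement}\label{sec:twist}

In this section we prove the criterion behind Theorem \ref{thm:B}. From now on $k$ is a field, $K:=k(t_1,t_2,t_3,t_4)$, and $G\iso\ZZ^4$ is the subgroup of $K^\times$ generated by the $t_i$.

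\subsection{The dg category of a bimodule}

Let $\ca$ be a dg category over $k$ and let $M$ be a dg $\ca$-bimodule, contravariant in the first variable. We define a dg category $\ca\ltimes M$. Its objects are the pairs $(A,u)$, with $A\in\ca$ and $u\in M(A,A)$ closed of degree $1$. The morphisms from $(A,u)$ to $(B,v)$ form the graded space $\ca(A,B)\oplus M(A,B)$, and
\[
d(f,m):=\big(df,\,dm+vf-(-1)^{|f|}fu\big),\qquad(f',m')(f,m):=(f'f,\,f'm+m'f).
\]
This is a dg version of a construction of Dundas and McCarthy \cite{DM}, and it includes the gluing of \cite{KL}. We regard objects of $\ca$ as objects of $\ca\ltimes M$ through the dg functor $A\mapsto(A,0)$.

If $\ca$ is strongly pretriangulated, then so is $\ca\ltimes M$: the cone of $(f,m)$ is the cone of $f$, equipped with the triangular matrix formed by $-u$, $m$ and $v$. Cohomologous cycles $u$ give isomorphic objects. Hence a quasi-isomorphism $M\to M'$ induces a quasi-equivalence $\ca\ltimes M\to\ca\ltimes M'$.

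The canonical truncations $\tau^{[a,b]}M:=\tau^{\le b}M/\tau^{\le a-1}M$ are bimodules over $\ca^-:=\tau^{\le0}\ca$. The proof of the next lemma uses the description of distinguished triangles by Massey products, which goes back to Heller \cite{He} (see also \cite{RSV}).

\begin{lem}\label{lem:trunc}
Let $\ca$ be strongly pretriangulated. Assume that $\tau^{[-1,1]}M\iso\tau^{[-1,1]}M'$ in the derived category of $\ca^-$-bimodules. Then there is a $k$-linear exact equivalence $H^0(\ca\ltimes M')\iso H^0(\ca\ltimes M)$ which commutes, up to isomorphism, with the functors from $H^0(\ca)$.
\end{lem}

\begin{proof}
The dg functors
\[
\ca\ltimes M\longleftarrow\ca^-\ltimes\tau^{\le1}M\lto\ca^-\ltimes\tau^{[-1,1]}M
\]
are bijective on objects, and on $H^0$ and $H^{-1}$ of the complexes of morphisms. So $\ca\ltimes M'$ and $\ca\ltimes M$ are linked by a zigzag of dg functors under $\ca^-$, each inducing an equivalence on $H^0$ and bijections on $H^{-1}$. The resulting equivalence $e$ of homotopy categories preserves the bimodule $H^{-1}$ and the Massey products $\langle h,g,f\rangle\subseteq H^{-1}$ of morphisms of degree $0$.

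In a pretriangulated dg category these data determine the triangulated structure. First, $A[1]$ corepresents $H^{-1}(A,-)$ by means of a universal class $s_A\in H^{-1}(A,A[1])$. This gives a natural isomorphism $e(A[1])\iso e(A)[1]$ respecting the universal classes. Next, a triangle
\[
A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A[1]
\]
is distinguished if and only if all functors $\Hom(D,-)$ take it to long exact sequences and $s_A\in\langle h,g,f\rangle$. Here the sign of $s_A$ is normalized so that this holds for standard triangles. To see sufficiency, choose nullhomotopies of $gf$ and $hg$ which exhibit $s_A$ as an element of the Massey product. The first defines a morphism $c\colon\mathrm{Cone}(f)\to C$ extending $g$. The second shows that $hc$ is homotopic to the standard map to $A[1]$. By the five lemma $c$ is an isomorphism. Therefore $e$ is exact.
\end{proof}

\subsection{A criterion for non-uniqueness}

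We will work in the following situation.

\begin{setup}\label{setup}
Let $X$ be a $K$-scheme. Assume given a $K$-linear strongly pretriangulated dg category $\ca$, a $K$-linear bimodule $M$, and an isomorphism $\ca\ltimes M\iso\ct(X)$ in the $K$-linear category $\Hqe$. Let $L$ be a purely transcendental extension of $K$, possibly trivial. Let $\rho,\sigma$ be $K$-linear dg functors from $\ca$ to complexes of $L$-vector spaces, and consider the bimodule
\[
Q(A,B):=\Hom_L(\rho A,\sigma B).
\]
Finally assume given, in the derived category of $K$-linear bimodules, a distinguished triangle and two morphisms
\[
M_1\lto M\lto M_2\xrightarrow{\ \delta\ }M_1[1],\qquad M_2\xrightarrow{\ \alpha\ }Q\xrightarrow{\ \beta\ }M_1[-3].
\]
We denote by $\xi$ the composite $M\to M_2\xrightarrow{\beta\alpha}M_1[-3]\to M[-3]$.
\end{setup}

A \emph{test pair} consists of objects $A,B\in\ca$, each without negative self-extensions in $\T(X)$, such that $\xi$ is non-zero on $H^*(M(A,B))$.

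Let $Z$ be the commutative ring of the endomorphisms of the identity functor of $\T(X)$ which commute with the shift, and let $\rad(Z)$ be its Jacobson radical. The ring $Z$ contains $\Gamma(X,\so_X)$, and evaluation at $\so_X$ is a retraction $\ev\colon Z\to\Gamma(X,\so_X)$.

\begin{thm}\label{thm:crit}
In Setup \ref{setup}, assume that
\begin{enumerate}
\item[(i)] every $z\in Z$ with $\ev(z)=1$ is invertible;
\item[(ii)] every finite subset of $\rad(Z)$ vanishes on both objects of some test pair.
\end{enumerate}
Then $\T(X)$ has a $k$-linear dg enhancement which is not equivalent to $\ct(X)$ as an $\infty$-category.
\end{thm}

\begin{proof}
\emph{Step 1: the twist.} Extend $\partial_i:=t_i\,\partial/\partial t_i$ to a derivation of $L$. Let $V_i$ be $L\oplus L$, with the usual left action of $L$ and the right action $(x,y)c:=(xc,yc+x\partial_i(c))$. It is a self-extension of the $L$-bimodule $L$. Thus $\Hom_L(\rho A,V_i\otimes_L\sigma B)$ is a self-extension of $Q$ as a $k$-linear $\ca$-bimodule. Let $\omega_i\colon Q\to Q[1]$ be its class, and set
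\[
\theta:=\beta\,\omega_4\,\omega_3\,\omega_2\,\omega_1\,\alpha\colon M_2\lto M_1[1],
\]
with shifts omitted. Let $M'$ be the fibre of $\delta+\theta$ and put $\cc':=\ca\ltimes M'$.

For $A,B\in\ca$, the group $G$ acts on the value of any $k$-linear bimodule at $(A,B)$ by $m\mapsto gmg^{-1}$. This gives an exact functor to $\D(k[G])$, which on $K$-linear bimodules and their morphisms factors through $\D(k)$. We claim that
\begin{equation}\label{eq:omega}
\omega_i(A,B)=\pm\,\id_{Q(A,B)}\otimes\chi_i,
\end{equation}
where $\chi_i\in H^1(G,k)$ is the class $g\mapsto\partial_i(g)/g$. We may replace $\sigma B$ by its cohomology, and choose a basis of the latter. The extension defining $\omega_i$ then becomes $Q(A,B)\oplus Q(A,B)$. The element $g$ acts on it through the automorphism $v\mapsto g^{-1}vg$ of $V_i$, which is $(x,y)\mapsto(x,y+\chi_i(g)x)$. This proves \eqref{eq:omega}. In particular $\omega_i$ is zero on cohomology. Note that $\chi:=\chi_1\chi_2\chi_3\chi_4$ is a basis of $H^4(G,k)$.

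\smallskip
\emph{Step 2: $\cc'$ is an enhancement.} Consider a composite $N_0\to\dots\to N_4$ in the derived category of $\ca^-$-bimodules, where all $N_r$ have cohomology in degrees $[-2,1]$ and all four maps are zero on cohomology. By induction $N_0\to N_r$ factors through $\tau^{\le1-r}N_r$, so the composite vanishes. Hence $\tau^{[-2,1]}\theta=0$. For any morphism $\gamma$ of bimodules we have
\[
\tau^{[-1,1]}\fib(\gamma)\iso\tau^{[-1,1]}\fib(\tau^{\le1}\gamma)\iso\tau^{[-1,1]}\fib(\tau^{[-2,1]}\gamma).
\]
Taking $\gamma=\delta$ and $\gamma=\delta+\theta$, we get $\tau^{[-1,1]}M\iso\tau^{[-1,1]}M'$. By Lemma \ref{lem:trunc} there is an exact equivalence $e\colon H^0(\cc')\to\T(X)$ compatible with the functors from $H^0(\ca)$.

\smallskip
\emph{Step 3: an obstruction.} We claim that, for a test pair $(A,B)$, the map from hypercohomology
\begin{equation}\label{eq:hyper}
\mathbb H^*(G,M'(A,B))\lto H^*(M'(A,B))
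\end{equation}
is not surjective. We omit $(A,B)$ from the notation. Choose $m\in H^j(M)$ with $\xi(m)\ne0$, and let $m_2$ be its image in $H^j(M_2)$. Both $\delta$ and $\theta$ kill $m_2$, so $m_2$ lifts to $m'\in H^j(M')$. Suppose that $m'$ is in the image of \eqref{eq:hyper}. Then $\delta+\theta$ kills an element
\[
\sum_pm^{(p)}\in\mathbb H^j(G,M_2)=\bigoplus_{p=0}^4H^p(G,k)\otimes H^{j-p}(M_2)
\]
with $m^{(0)}=m_2$. By \eqref{eq:omega}, the component of this equation in $H^4(G,k)\otimes H^{j-3}(M_1)$ reads
\[
(1\otimes\delta)(m^{(4)})=\pm\,\chi\otimes\beta\alpha(m_2).
\]
So $\beta\alpha(m_2)$ is in the image of $\delta$, which contradicts $\xi(m)\ne0$.

\smallskip
\emph{Step 4: conclusion.} Suppose that $\psi\colon\ct(X)\to\cc'$ is an equivalence of $\infty$-categories. The exact autoequivalence $e\circ H^0(\psi)$ of $\T(X)$ induces a ring automorphism $\varphi$ of $Z$. Set $r_i:=\ev(\varphi^{-1}(t_i))\in\Gamma(X,\so_X)^\times$. By (i) we have $\ker(\ev)\subseteq\rad(Z)$, and so $\varphi(r_i)-t_i\in\rad(Z)$. By (ii), these four elements vanish on a test pair $(A,B)$.

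Since $\ct(X)$ is linear over $\Gamma(X,\so_X)$, letting $t_i$ act by $r_i$ on every object defines a section of the forgetful functor $\Fun(BG,\ct(X))\to\ct(X)$. Transport it by $\psi$ to a section $s$ of $\Fun(BG,\cc')\to\cc'$. On $s(A)$ and $s(B)$, the element $t_i$ acts up to homotopy as the scalar $t_i$ coming from $\ca$. The endomorphism spaces of $A$ and $B$ in $\cc'$ are discrete, so an action of $G$ on either object is determined by the induced action in $H^0(\cc')$. Thus $s(A)$ and $s(B)$ are $A$ and $B$ with the strict actions coming from $\ca$.

Therefore $s$ gives a section of $\map_{\cc'}(A,B)^{hG}\to\map_{\cc'}(A,B)$, where $G$ acts on $\cc'(A,B)=\ca(A,B)\oplus M'(A,B)$ by conjugation. This makes \eqref{eq:hyper} surjective, contradicting Step 3.
\end{proof}

\section{Non-uniqueness for $\Dqa(X)$}\label{sec:Dq}

In this section we prove Theorem \ref{thm:B} (1). Thus $k$ is countable and $\T=\Dqa$. The scheme is obtained from an affine one by tripling a closed point.

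\subsection{The scheme}

Let $S:=K[x_1,x_2,x_3]$, let $L$ be its field of fractions, and let $H:=H^3_{(x_1,x_2,x_3)}(S)$ be the top local cohomology module. Let $\Lambda:=S\oplus H$ be the trivial square-zero extension. Rings of this kind go back to Verdier's counterexample in \cite[Expos\'e II, Appendice I]{SGA6}. Let $R\subseteq\prod_{n\ge1}\Lambda$ be the ring of the sequences which are eventually constant with value in $S$. The coordinate idempotents $e_n$ generate an ideal $\fa$, and $R/\fa=S$ is flat over $R$.

So $U:=\Spec R$ is the union of the open subset $X^\circ:=\coprod_nX_n$, where $X_n=\Spec\Lambda$, and of its closed complement $\Spec S$. Let $o\in\Spec S$ be the origin and put $W:=U\setminus\{o\}$. We define $X$ by gluing three copies $U_1,U_2,U_3$ of $U$ along $W$. Then $Y:=X\setminus X^\circ$ is $\Aff^3_K$ with three origins; let $\eta$ be its generic point. Since $R$ injects into $\Gamma(X^\circ,\so)$, we have $\Gamma(X,\so_X)=R$.

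\subsection{The bimodule}

Every $\so_X$-module $F$ sits in an exact sequence
\begin{equation}\label{eq:sod}
0\lto\bigoplus_ne_nF\lto F\lto F/\fa F\lto0,
\end{equation}
whose terms are exact functors of $F$ preserving quasi-coherence. Let $\ca_1\subseteq\ct(X)$ consist of the complexes which are acyclic on $X^\circ$, and $\ca_2$ of those whose stalks along $Y$ are acyclic. The complexes of morphisms from $\ca_2$ to $\ca_1$ are acyclic. Put $\ca:=\ca_1\times\ca_2$ and
\[
M\big((N,P'),(N',P)\big):=\ct(X)(N,P).
\]
By \eqref{eq:sod}, the dg functor $((N,P),u)\mapsto(N\oplus P,d+u)$ is a quasi-equivalence $\ca\ltimes M\to\ct(X)$. All bimodules below depend only on $N\in\ca_1$ and $P\in\ca_2$.

For an open subset $O\subseteq X$ let $M_O:=\RHom_O(N,P)$. Put $N_a:=\RG(U_a,N)\in\D(S)$ and $P_n:=\RG(X_n,P)\in\D(\Lambda)$. For a sequence $C=(C_n)$ of complexes of $S$-modules, write
\[
C_*:=\prod_nC_n\Big/\bigoplus_nC_n.
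\]
Let $\check C$ be the \v Cech complex of $S$ for the cover of $\Aff^3_K\setminus\{o\}$ by the $D(x_i)$, and let $\Theta$ be the fibre of $S\to\check C$. These are bounded complexes of flat modules, and there are quasi-isomorphisms $\Theta[3]\to H$ and $\Theta\otimes_S\Theta\to\Theta$. We denote the sequences $(P_n)$, $(\check C\otimes_SP_n)$ and $(\Theta\otimes_SP_n)$ by $P$, $\check CP$ and $\Theta P$. Finally, let $V:=\bigcup_iD(x_i)\subseteq W$ and $N_V:=\RG(V,N)=\check C\otimes_SN_a$.

\begin{lem}\label{lem:MW}
The restriction $M_{U_a}\to M_W$ is naturally identified with
\[
\RHom_S(N_a,P_*)[-1]\lto\RHom_S(N_V,(\check CP)_*)[-1],
\]
where the identification of the target does not depend on $a$. Its fibre is
\[
F_a:=\RHom_S(N_a,(\Theta P)_*)[-1].
\]
\end{lem}

\begin{proof}
Let $D\in\D(S)$ and let $C=(C_n)$ be a sequence in $\D(\Lambda)$. As $e_nD=0$, we have $\RHom_R(D,\prod C_n)=0$. Hence
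\begin{equation}\label{eq:germ}
\RHom_R\Big(D,\bigoplus C_n\Big)=\RHom_S(D,C_*)[-1].
\end{equation}
Since $\RG(U_a,P)=\bigoplus P_n$, this computes $M_{U_a}$. Next, $W=V\cup X^\circ$ and $N$ vanishes on $X^\circ$, so $M_W=M_V$ by Mayer--Vietoris. As $V$ is a quasi-compact open subset of $\Spec R$, we have $M_V=\RHom_R(N_V,\bigoplus\check C\otimes_SP_n)$, and \eqref{eq:germ} applies again. By adjunction, $N_V$ may be replaced by $N_a$ in this expression, which gives the fibre.
\end{proof}

By excision, $F_a$ is also the fibre of the restriction from any open subset containing $U_a$ to the complement of the $a$-th origin. In particular, there is a distinguished triangle
\[
M_1:=F_3\lto M\lto M_2:=M_{U_1\cup U_2}.
\]
To complete Setup \ref{setup}, we take
\[
Q:=\Hom_L\big(N_\eta,\,L\otimes_S(\Theta P)_*[-1]\big)
\]
and define $\alpha$ and $\beta$ as follows.

\smallskip
\emph{The morphism $\alpha$.} For $a\ne b$, the bimodule $M_{U_a\cup U_b}$ is the homotopy pullback of $M_{U_a}\to M_W\leftarrow M_{U_b}$. By Lemma \ref{lem:MW}, the functor $L\otimes_S-$ maps both arrows to the same arrow
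\[
\Hom_L(N_\eta,L\otimes_SP_*)[-1]\lto\Hom_L(N_\eta,L\otimes_S(\check CP)_*)[-1],
\]
whose fibre is $Q$. The difference of the two projections thus defines $\alpha_{ab}\colon M_{U_a\cup U_b}\to Q$. By construction,
\begin{equation}\label{eq:alpha}
\text{the composite }F_a\lto M_{U_a\cup U_b}\xrightarrow{\alpha_{ab}}Q\text{ is }f\mapsto L\otimes_Sf.
\end{equation}
We set $\alpha:=\alpha_{12}$.

\smallskip
\emph{The morphism $\beta$.} The action of $H\subseteq\Lambda$ on $P_n$ gives a map $\Theta\otimes_SP_n[3]\to H\otimes_SP_n\to P_n$. Tensoring it with $\Theta$, we obtain a natural morphism
\[
\varepsilon\colon(\Theta P)_*[3]\lto(\Theta P)_*.
\]
As $k$ is countable, we can list the non-zero elements of $S$ as $f_1,f_2,\dots$. Put $b_n:=f_1\cdots f_n$. For $c\in L$ we have $cb_n\in S$ for $n\gg0$. So there is a natural $S$-linear map
\[
\mu\colon L\otimes_S(\Theta P)_*\lto(\Theta P)_*,\qquad c\otimes(y_n)\longmapsto(cb_ny_n).
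\]
By adjunction $Q=\RHom_S(N_3,L\otimes_S(\Theta P)_*)[-1]$. We let $\beta\colon Q\to F_3[-3]$ be composition with $\varepsilon[-3]\circ\mu$.

\subsection{Proof of Theorem \ref{thm:B} (1)}

Let $N$ be the constant sheaf $L$ on $Y$ and, for a given $n_0$, let $P:=\bigoplus_{n\ge n_0}e_n\so_X$. We claim that $(N,0)$ and $(0,P)$ form a test pair. Both are sheaves, so they have no negative self-extensions.

For $n\geq n_0$ we have $P_n=S\oplus H$, and hence $\Theta\otimes_SP_n\iso H[-3]\oplus H$ in $\D(S)$. Therefore $(\Theta P)_*\iso H_*[-3]\oplus H_*$. The multiplication of $\Lambda$ maps $H\otimes_SS$ isomorphically onto $H$, so $H^0(\varepsilon)\colon H_*\to H_*$ is bijective. Since $H$ is a faithful $S$-module, we can choose $h_n\in H$ with $b_n^3h_n\ne0$. The map
\[
g\colon L\lto H_*\subseteq(\Theta P)_*[3],\qquad c\longmapsto(cb_nh_n),
\]
is an element of $H^4(F_1)$. Let $m$ be its image in $H^4(M)$. By \eqref{eq:alpha}, $\xi(m)$ is the image of
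\[
g':=\varepsilon\circ\mu\circ(L\otimes_Sg)\in H^1(F_3)=\Hom_{\D(S)}(L,(\Theta P)_*).
\]
On cohomology, $g'$ sends $1$ to the image of $(b_n^2h_n)$ under $H^0(\varepsilon)$. The element $(b_n^2h_n)\in H_*$ is not torsion, because every non-zero $f\in S$ divides $b_n$ for $n\gg0$, while $b_n^3h_n\ne0$. Thus $L\otimes_Sg'\ne0$. By \eqref{eq:alpha} again, $L\otimes_Sg'$ is obtained by applying $\alpha_{32}$ to the restriction of $\xi(m)$. So $\xi(m)\ne0$, and the claim is proved.

It remains to check the hypotheses of Theorem \ref{thm:crit}. By naturality, an element $z\in Z$ acts as $\ev(z)$ on the global sections of every quasi-coherent sheaf.

(i) Let $\ev(z)=1$ and let $F$ be quasi-coherent. The sheaf $\bigoplus e_nF$ is generated by global sections, so $z$ is the identity on it. The same holds for the direct image of a quasi-coherent sheaf on the affine chart $Y\cap U_a$, because an endomorphism of such a direct image is determined by its effect on global sections. Now $F/\fa F$ embeds in the sum of three such direct images. By \eqref{eq:sod}, $z$ is invertible on $F$. Passing to cohomology sheaves, we see that $z$ is invertible on every object of $\T(X)$.

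(ii) If $z\in\rad(Z)$, then $\ev(z)\in\rad(R)$, and $\rad(R)\subseteq\fa$ because $\rad(S)=0$. The sheaves $N$ and $P$ are generated by global sections. Any finite subset of $\fa$ annihilates $N$, and it annihilates $P$ when $n_0$ is large.\qed

\section{Non-uniqueness for $\Dp(X)$}\label{sec:Perf}

In this section we prove Theorem \ref{thm:B} (2), for an arbitrary field $k$. We first construct schemes which contain $\PP^4_K$ but have very few perfect complexes. The counterexamples are square-zero thickenings of them.

\subsection{Extension in infinite codimension}

Let $A$ be a commutative ring and $\Aff^I:=\Spec A[x_i:i\in I]$. For $J\subseteq I$ put $W_J:=\bigcup_{i\in J}D(x_i)\subseteq\Aff^I$.

\begin{lem}\label{lem:hartogs}
{\rm(1)} Let $J$ be infinite, let $O\subseteq\Aff^I$ be open, and let $j\colon O\cap W_J\to O$ be the inclusion. Then $P\iso\mathrm Rj_*j^*P$ for all $P\in\Dp(O)$. In particular, $j^*$ is fully faithful on perfect complexes.

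{\rm(2)} If $I$ is uncountable, then restriction $\Dp(\Aff^I)\to\Dp(W_I)$ is an equivalence.
\end{lem}

\begin{proof}
(1) We may assume that $O$ is affine, so that $P$ is a bounded complex of flat $A[x_i:i\in I]$-modules. For a finite subset $F\subseteq J$, the local cohomology of a flat module along $(x_i)_{i\in F}$ is concentrated in degree $|F|$. Thus there is an integer $c$, depending only on $P$, such that
\begin{equation}\label{eq:estimate}
\fib\big(\RG(O,P)\to\RG(O\cap W_F,P)\big)\text{ lies in degrees }\ge|F|-c.
\end{equation}
Taking the homotopy limit over $F$ gives $\RG(O,P)=\RG(O\cap W_J,P)$.

(2) By (1) it is enough to extend a given $P\in\Dp(W_I)$. For $F$ finite, $W_F$ is a filtered limit, with affine transition maps, of the corresponding quasi-compact open subsets of finite-dimensional affine spaces. So $P|_{W_F}$ is pulled back from one of these \cite[Proposition 3.20]{TT}, say the one in $\Aff^{F^+}$ with $F^+\supseteq F$ finite. Choose a countably infinite $J\subseteq I$ which contains $F^+$ for each of its finite subsets $F$. Let $\pi\colon\Aff^I\to\Aff^J$ be the projection. Since $J\ne I$, setting the remaining coordinates equal to $1$ defines a section $s$ of $\pi$ with image in $W_I$. Put $P':=\pi^*\mathrm Ls^*P\in\Dp(\Aff^I)$. For every finite $F\subseteq J$, the complex $P|_{W_F}$ is pulled back along $\pi$, and hence $P|_{W_F}\iso P'|_{W_F}$.

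Apply \eqref{eq:estimate} to $\mathrm R\mathcal Hom(P',P')$ on $\Aff^I$. It shows that, for finite sets $F\subseteq F'\subseteq J$ with $|F|$ large, restriction from $W_{F'}$ to $W_F$ is bijective on endomorphisms of $P'$. As $P\iso P'$ on $W_{F'}$, every isomorphism $P\iso P'$ on $W_F$ then extends to an isomorphism on $W_{F'}$. Gluing along a tower, we get $P|_{W_J}\iso P'|_{W_J}$. By (1), $P\iso P'|_{W_I}$.
\end{proof}

\subsection{Two schemes with few perfect complexes}

The first of the following schemes also shows that Proposition \ref{prop:loc} fails without paracompactness.

\begin{prop}\label{prop:few}
There are a separated $K$-scheme $Y$ covered by $\aleph_1$ affine open subsets, and also a quasi-compact $K$-scheme $Y$, with the following properties, where $R:=\Gamma(Y,\so_Y)$:
\begin{enumerate}
\item[(a)] pullback $\Dp(R)\to\Dp(Y)$ is an equivalence;
\item[(b)] $Y$ has a closed subscheme isomorphic to $\PP^4_K$;
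\item[(c)] $\rad(R)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The separated scheme.} Let $|I|=\aleph_1$. Grade $S:=K[x_i:i\in I]$ by positive weights $w_i$ which are unbounded and take the value $1$ at least five times. Put $Y:=\Proj S$. Then (b) is clear, and we show that (a) holds with $R=K$.

Let $p\colon[W_I/\Gm]\to Y$ be the natural map. Over $D_+(x_i)$, the functor $p_*$ takes the part of degree zero of a graded $S_{x_i}$-module. So $\mathrm Rp_*\mathrm Lp^*\iso\id$, and $\mathrm Lp^*$ is fully faithful. Apply Lemma \ref{lem:hartogs} (2) over the coordinate rings of all the groups $\Gm^n$. By descent, we get $\Dp([W_I/\Gm])\iso\Dp([\Aff^I/\Gm])$. In particular $\RG(Y,\so_Y)=S_0=K$. Moreover, for $P\in\Dp(Y)$, the complex $\mathrm Lp^*P$ is the restriction of a bounded complex $C$ of finitely generated graded free $S$-modules. We may take $C$ minimal, that is, with the entries of its differential in $S_+$.

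Choose $i$ such that $x_i$ does not occur in this differential and $w_i>|m|$ for all the summands $S(m)$ of $C$. The punctured axis $\Spec K[x_i^{\pm1}]\subseteq W_I$ maps to a $K$-point of $Y$. Therefore the cohomology of $C\otimes_SK[x_i^{\pm1}]$ is, as a graded module, a sum of copies of $K[x_i^{\pm1}]$. But this complex has zero differential. So $w_i$ divides every $m$, and all $m$ are zero. By minimality $C$ has zero differential. Hence $P$ is a finite sum of shifts of $\so_Y$.

\smallskip
\emph{The quasi-compact scheme.} Let $\widetilde C$ be the relative spectrum over $\PP^4_K$ of the symmetric algebra of $\bigoplus_{n\in\NN}\so(1)$. Its ring of functions is
\[
R=K[y_ax_n:0\le a\le4,\ n\in\NN]\subseteq K[y_a,x_n].
\]
The map $\widetilde C\to C:=\Spec R$ is an isomorphism over each $D(y_ax_n)$. So it identifies the complement $W$ of the zero section with the complement of the vertex. Glue $C$ and $\widetilde C$ along $W$ to obtain $Y$. The zero section $\PP^4_K=Y\setminus C$ is closed.

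By Lemma \ref{lem:hartogs} (1), restriction $\Dp(\widetilde C)\to\Dp(W)$ is fully faithful. By Mayer--Vietoris, so is restriction $\Dp(Y)\to\Dp(C)$. Pullback along the retraction $Y\to C$ is a section of the latter functor, and (a) follows. Finally (c) holds because $R^\times=K^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B} (2)}

Let $Y$ be either scheme of Proposition \ref{prop:few}, and let $\PP\subseteq Y$ be the copy of $\PP^4_K$. Define
\[
\mathcal M:=\Omega^1_{\PP/K}\oplus\Omega^4_{\PP/K},\qquad X:=\Spec_Y(\so_Y\oplus\mathcal M),
\]
where $\mathcal M^2=0$, and let $\iota\colon Y\to X$ be the closed immersion. We have $\RG(Y,\mathcal M)\iso V:=K[-1]\oplus K[-4]$, on which $R$ acts through $R\to\Gamma(\PP,\so_\PP)=K$. In particular $\Gamma(X,\so_X)=R$.

Let $\ca$ be the dg category of bounded complexes of finitely generated projective $R$-modules. Write $\overline P:=P\otimes_RK$ and
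\[
M(P,P'):=\Hom_R(P,P'\otimes_RV)=\Hom_K(\overline P,\overline P{}'[-1])\oplus\Hom_K(\overline P,\overline P{}'[-4]).
\]

\begin{lem}\label{lem:sqzero}
The $K$-linear dg category $\ca\ltimes M$ is isomorphic in $\Hqe$ to the standard enhancement of $\Dp(X)$, with $R$ corresponding to $\so_X$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the \v Cech resolution of $\mathcal M$ for the standard cover of $\PP$, and fix a $K$-linear quasi-isomorphism $V\to\Gamma(Y,\mathcal I)$. The sheaf of dg algebras $\mathcal B:=\so_Y\oplus\mathcal I$, with $\mathcal I^2=0$, receives a quasi-isomorphism from $\so_X$. So its derived category is that of $\so_X$-modules. Consider the dg functor
\[
(P,u)\longmapsto P_u:=(P\otimes_R\mathcal B,\,d+u).
\]
Over an affine open subset $O$, the map $V\to\Gamma(O,\mathcal I)$ is nullhomotopic, so $P_u|_O\iso P_0|_O$ as dg modules. Hence $P_u$ is perfect, $\mathrm L\iota^*P_u=P\otimes_R\so_Y$, and $\mathcal Hom_{\mathcal B}(P_u,P'_v)$ computes the derived sheaf of morphisms. This last complex is an extension of $\Hom_R(P,P')\otimes_R\so_Y$ by $\Hom_R(P,P')\otimes_R\mathcal I$. As $\RG(Y,\so_Y)=R$ and $\RG(Y,\mathcal I)=V$, the induced functor to the derived category is quasi-fully faithful.

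Now let $\widetilde P\in\Dp(X)$. By (a), $\mathrm L\iota^*\widetilde P\iso P\otimes_R\so_Y$ for some $P\in\ca$. Let $c\colon\widetilde P\to\iota_*(P\otimes_R\so_Y)$ be the adjoint map, and let $\partial_u$ be the connecting morphism of
\[
0\lto\iota_*(P\otimes_R\mathcal I)\lto P_u\lto\iota_*(P\otimes_R\so_Y)\lto0.
\]
This extension is the Baer sum of $P_0$ and of the termwise split extension defined by $u$, so $\partial_u=\partial_0\pm\iota_*(u)$. Consequently $\partial_uc=\partial_0c\pm[u]$ in
\[
\Hom_X\big(\widetilde P,\iota_*(P\otimes_R\mathcal I)[1]\big)=H^1(M(P,P)).
\]
For a suitable $u$ this class vanishes, and $c$ lifts to $\widetilde P\to P_u$. The lift becomes an isomorphism under $\mathrm L\iota^*$. Since $\mathcal M^2=0$, it is an isomorphism.
\end{proof}

We are now in Setup \ref{setup}. We take $L=K$, let $M_1$ and $M_2$ be the first and the second summand of $M$, and put $\delta=0$. Moreover $Q:=M_2\iso M_1[-3]$, with $\alpha$ and $\beta$ the obvious identifications. The morphism $\xi$ maps $H^4(M(R,R))=K$ isomorphically onto $H^1(M(R,R))$, so $(R,R)$ is a test pair. Hypothesis (ii) of Theorem \ref{thm:crit} holds because $\ev(\rad(Z))\subseteq\rad(R)=0$.

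For (i), we first show that $\RHom(\so_X,P_u)=0$ implies $P_u=0$. The assumption says that $u\colon P\to P\otimes_RV[1]$ is a quasi-isomorphism. Let $\mathfrak n$ be the kernel of $R\to K$. Suppose that $P_{\mathfrak n}$ is not acyclic, with top cohomology in degree $d$. Then $H^d(\overline P)\ne0$ by Nakayama's lemma. So $(P\otimes_RV[1])_{\mathfrak n}$ has cohomology in degree $d+3$, which is absurd. Thus $\overline P$ is acyclic, and then so are $P$ and $P_u$.

Finally, let $z\in Z$ with $\ev(z)=1$. Then $z$ induces the identity on $\Hom(\so_X[i],\widetilde P)$ for all $i$ and all $\widetilde P\in\Dp(X)$. By the above, the cone of $z_{\widetilde P}$ vanishes. This proves (i), and Theorem \ref{thm:crit} completes the proof.\qed

\end{document}
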